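# Dual cofinalities in NIP theories: which patterns occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed that, in a theory with NIP, pairwise perpendicular nonstable indiscernible sequences can be given arbitrary dual cofinalities in a model containing them. We treat arbitrary families of indiscernible sequences, and more generally of invariant types. For $\kappa$ above $|T|$ and the size of the data, we give a necessary and sufficient condition for an assignment of cardinals, regular or singular, to be the dual cofinality function of a $\kappa$-saturated model. For distal theories the condition involves only perpendicularity and regularity. We also prove in ZFC that every non-distal NIP theory has exact saturation at every $\kappa>|T|$. At singular $\kappa$ this was known under $2^\kappa=\kappa^+$.

## Annotated Content

**§1 Morley sequences and continuations**

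[We read perpendicularity as commutation of averages, and define a cofinality $\operatorname{ocf}$ which ignores finitely many exceptional terms.]

**§2 Copying indiscernibility**

[A long indiscernible Morley sequence over $E$ turns an almost generic sequence over $E$ into a generic one.]

**§3 Separating types**

[A difference between values of $\operatorname{ocf}$ is witnessed by an invariant type, which can be made to commute with many others.]

**§4 Extensions which preserve scales**

[Small types can be realized without filling prescribed cuts and without increasing the stable part.]

**§5 Prescribing dual cofinalities**

[The characterization, Theorem 5.3, and its consequences.]

**§6 Concluding remarks**

## §1 Morley sequences and continuations

The *dual cofinality* of a global type $p$ in a model $M$ is
$$\operatorname{dcf}(p,M)=\min\{|B|:B\subseteq M,\ p|B\text{ is omitted in }M\}.$$
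For the average of an endless indiscernible sequence this is the invariant of [Sh715, §4]. The main theorem of that paper (Claim 5.5 of the 2000 version) controls it for pairwise perpendicular nonstable sequences. In its final form the values are arbitrary, provided they are not too small, and [Sh783, §2] shows that such a proviso is needed. Singular values occur in the work on exact saturation in [Sh900] and [KSS], where $2^\kappa=\kappa^+$ is assumed.

Without perpendicularity there are constraints, and they are not pairwise. For instance, in a dense linear order the dual cofinality of a pair of cuts is the minimum of the two dual cofinalities. Theorem 5.3 identifies all the constraints. Each $p$ is compared with the family $X$ of types which receive a larger value. Either the value of $p$ is regular and some invariant type commutes with all of $X$ but not with $p$, or $X$ fails to absorb the stable part of $p$, in the sense of 5.1.

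Several methods are borrowed. Adding cuts until NIP stops the process goes back to [Sh900, §2]; see also [Si22]. Claim 2.1 is a variant of the domination of cuts in [Si13, §3]. The flat extensions of §4 play the role of the models built in [KSS, §4] and of the compressible models of [BKS]. The outside results needed for Theorem 5.3 are listed in 1.2.

**1.1 Context.** $T$ is complete and has NIP, and $\mathfrak C$ is its monster model. An *invariant type* is a global type which does not split over some small set, called a *base*. It may have infinitely many variables unless called *finitary*.

For $E$ containing a base, $(a_t)$ is *$p$-Morley over $E$* if $a_t\models p|Ea_{<t}$ for all $t$. We write $p^{(n)}$ for the type of such a sequence of length $n\le\omega$. Types $p,q$ *commute* if, for $E$ containing bases of both, $a\models p|E$ and $b\models q|Ea$ imply $a\models p|Eb$. A type commuting with each factor of a product commutes with the product. A sequence indiscernible over $E$ remains so over a realization of an $E$-invariant type over $E$ and the sequence.

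If $I$ is endless and indiscernible, $\operatorname{Av}(I)$ is its global average. A *continuation of $I$ over $E$* is a sequence $I^*$, of any order type, whose reverse is $\operatorname{Av}(I)$-Morley over $EI$. It is indiscernible over $EI$. A formula over $EI$ true on all increasing tuples from a tail of $I$ is true on all increasing tuples from $I^*$.

"Over everything" means over all sets chosen so far. $M\supseteq A$ is *$\kappa$-saturated over $A$* if it realizes all types over $AD$ for $D\subseteq M$ with $|D|<\kappa$. Always $\kappa>|T|$; it need not be regular.

**1.2 Facts.**

1) ([Sh715, §3]; [Si15, Theorem 3.33].) Given an indiscernible sequence and a formula with parameters, there is a finite partition of the sequence into convex sets such that the value of the formula on an increasing tuple depends only on the parts containing its entries. In particular, a sequence of finite tuples of regular length $>|E|+|T|$ has a tail indiscernible over $E$.

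2) ([Si13, Theorem 3.30], with compactness.) Suppose $I_1+I_2+I_3$ is indiscernible, $I_1,I_3$ are infinite, and $I_1+I_3$ is indiscernible over $E$. A formula over $E$ true of the terms of $I_1+I_3$ is true of all but finitely many terms of $I_2$.

3) (Erdős–Makkai; [TZ, Theorem C.2.1].) In an uncountable family of subsets of a countable set there are members $S_i$ and points $y_j$ $(i,j<\omega)$ such that either $y_j\in S_i\Leftrightarrow j<i$ for all $i,j$, or $y_j\in S_i\Leftrightarrow i<j$ for all $i,j$.

**1.3 Claim.**

1) Let $p,q$ be $A$-invariant. If there are infinite $\bar a,\bar b$ with $\bar a$ $p$-Morley over $A\bar b$ and $\bar b$ $q$-Morley over $A\bar a$, then $p,q$ commute.

2) If $I$ is endless and indiscernible over $A$, then $\operatorname{Av}(I)$ commutes with every $A$-invariant type.

3) Let $u_\beta$ $(\beta<\delta)$ be finitary $E$-invariant types. Let $(g_\beta^0,g_\beta^1)$ be $u_\beta$-Morley over $E$ and the earlier pairs. If a countable tuple $c$ satisfies $g^0_\beta\not\equiv_{Ec}g^1_\beta$ for all $\beta$, then $\delta<|T|^+$.

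4) If $p$ is finitary, an indexed family of pairwise commuting finitary types, none commuting with $p$, has at most $|T|$ members.

5) Endless indiscernible sequences are perpendicular iff their averages commute. A sequence is nonstable iff its average does not commute with itself.

*Proof.* These are essentially in [Sh715, §4].

1) By induction on length, any finite sequence of successive realizations of $p$ and $q$ over $A$ has the type of a piece of $\bar a\bar b$, whatever the interleaving. Suppose $\varphi(x,y,e)$ distinguishes the two orders of realization. Realize successive pairs over $Ae$, alternating the order inside the pairs. They form an indiscernible sequence on which $\varphi$ alternates, contradicting NIP.

2) Let $\bar a$ be $p$-Morley over $AI$, and let $I^*$ be an infinite continuation of $I$ over $A\bar a$. Then $I+I^*$ is indiscernible over $A\bar a$, so $\bar a$ is $p$-Morley over $AII^*$. Apply (1) with base $AI$.

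3) Otherwise one formula $\varphi(x,z,e_\beta)$, with $e_\beta\in E$, distinguishes infinitely many pairs. The type of $(g_\beta^{\eta(\beta)})_\beta$ over $E$ does not depend on $\eta\in{}^\delta2$. This gives the independence property.

4) Otherwise one formula $\varphi(x,y,e_i)$ witnesses noncommutation for infinitely many members $s_i$. Over a base containing the $e_i$, realize successively $(b_i)\models\bigotimes s_i$, $a\models p$ and $(b_i')\models\bigotimes s_i$. By commutation, all selections from the pairs $\{b_i,b_i'\}$ have the same type. Since $\varphi(a,y,e_i)$ distinguishes each pair, we get the independence property.

5) Perpendicularity says that two sequences obtained by alternately realizing the two averages are mutually indiscernible. Commutation implies this. Conversely, if $\varphi(x,y,e)$ distinguishes the two orders, build these sequences over $e$ too. Pairing their terms in alternating order contradicts NIP, as in (1). Finally, a sequence is perpendicular to itself exactly when it is an indiscernible set. $\square$

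**1.4 Definition.** Let $p$ be $A$-invariant, and let $K$ be $p$-Morley over $A$ of order type $\omega$.

1) $K$ is *almost generic over $E$* if each formula of each $p^{(n)}|AE$ holds on all increasing tuples from some tail of $K$. By 1.2(1), this is equivalent to an infinite continuation of $K$ over $AE$ being $p$-Morley over $AE$. The property has finite character in $E$.

2) For $M\supseteq A$, let $\operatorname{ocf}_A(p,M)$ be the least size of a set $E\subseteq M$ over which no such $K\subseteq M$ is almost generic, or $\infty$ if there is none.

**1.5 Claim.** Let $p$ be $A$-invariant.

1) If $J$ is almost generic over $E$ and $K$ is almost generic over $J$, then $K$ is almost generic over $E$.

2) Let $J^-+W+J^+$ be any sequence indiscernible over $AE$, with $J^\pm$ infinite. If $K$ has type $\omega$ and is $p$-Morley over $AEJ^-J^+$, then $K$ is almost generic over $EJ^-WJ^+$.

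*Proof.* 1) Replacing $K$ by a continuation over everything, we may assume it is Morley over $AJ$. Let $J^*$ be a continuation of $J$ over $AEK$, and let $J'$ be Morley over everything, both infinite. Then $J^*+K+J'$ is Morley over $A$, and $J^*+J'$ is Morley over $AE$. Apply 1.2(2) to blocks of $n$ terms.

2) Suppose a finite set witnesses failure. Shrink $J^\pm$ to infinite convex pieces missing it. Move $E$, and the members of the finite set outside the convex hull of the two pieces, into $A$. After grouping terms into blocks, $W$ is a single term $m$. After replacing $K$ by a continuation, some formula $\varphi(\bar x,m)\notin p^{(n)}$ over $Am$ holds on all increasing tuples from $K$.

Let $\nu\ge|A|+|T|$ bound the length of $m$. Let $V_0$ have the EM-type of $J^-$ over $A$ and be indexed by $\nu^+$ consecutive copies of $\mathbb Q$. Let $K_*$ be Morley over $AV_0$, of type $\omega$.

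For $\alpha<\nu^+$, given $V_\alpha$, take $K_\alpha$ Morley over $AV_\alpha K_*$, of type $\omega$. Finite pieces of $(V_\alpha,K_\alpha)$ are conjugate over $A$ to pieces of $(J^-+J^+,K)$. So by compactness we can insert $m_\alpha$ just after the $\alpha$-th copy of $\mathbb Q$, keeping $A$-indiscernibility, with $\varphi(\bar x,m_\alpha)$ true on $K_\alpha$. Call the result $V_{\alpha+1}$, and take unions at limits.

By (1), $K_*$ is not almost generic over any $m_\alpha$. Its continuation over everything is therefore Morley over $AV_0$ but over no $Am_\alpha$. So for each $\alpha$, some formula over $A$ and this continuation is true of $m_\alpha$ and false on $V_0$. The same formula works for infinitely many $\alpha$, contradicting NIP. $\square$

**1.6 Observation.** Let $p$ be finitary and $A$-invariant, and let $M$ be $\kappa$-saturated over $A$. Then $\operatorname{ocf}_A(p,M)$ is $\infty$ or a regular cardinal $\ge\kappa$. If $|A|<\kappa$, then $\operatorname{dcf}(p,M)\le\operatorname{ocf}_A(p,M)$.

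*Proof.* Only regularity needs an argument. Suppose $|E|=\operatorname{ocf}_A(p,M)$ is singular. Write $E$ as an increasing union of $\operatorname{cf}|E|$ smaller sets $E_i$, and choose $J_i\subseteq M$ almost generic over $E_i$. Some $K\subseteq M$ is almost generic over $\bigcup J_i$, hence over $E$ by 1.5(1). $\square$

## §2 Copying indiscernibility

The inequality in 1.6 can be strict. We show that this happens only when $M$ lacks long Morley sequences.

**2.1 Claim.** Let $p$ be $A$-invariant, in at most $\nu$ variables, where $\nu\ge|A|+|T|$. Let $\mathcal I$ be a linear order of size $\le\nu$. There is $\gamma<\nu^+$ such that, for every Morley sequence $\bar b+J+K$ over $A$ with parts of types $\gamma,\omega,\omega$, some $\mathcal I$-indexed Morley sequence $\bar a$ over $A$ satisfies:

$(*)$ If $E\supseteq A$, the sequence $\bar b+J$ is indiscernible over $E$, and $K$ is almost generic over $E\bar bJ$, then $\bar a$ is Morley over $E$.

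Property $(*)$ depends only on $\operatorname{tp}(\bar a\bar bJK/A)$.

*Proof.* Here "Morley" without a base means Morley over $A$. Fix an $\mathcal I$-indexed Morley sequence $\bar a$. Call a well-ordered $\bar b$ of length $<\nu^+$ *admissible* if $\bar b+K$ and $K+\bar a$ are Morley for some infinite $K$. By compactness $K$ can be given any infinite order type. The empty sequence is admissible, and so are unions of chains of length $<\nu^+$.

Call $\bar b$ *bad* if there are infinite $J,K$ and $E\supseteq A$ such that:

- $\bar b+J+K$ and $J+K+\bar a$ are Morley;
- $\bar b+J$ is indiscernible over $E$, and $K$ is Morley over $E\bar bJ$;
- some increasing $n$-tuple $a$ from $\bar a$ satisfies a formula $\varphi\notin p^{(n)}$ over $E$.

Suppose $\bar b$ is bad. By compactness assume $K=K_1+K_2$, with both parts of type $\omega$. By 1.5(1) and compactness there is a largest $N<\omega$ such that some Morley sequence $a'$ over $AJK_1$ consists of $N$ consecutive $n$-tuples satisfying $\varphi$. Conjugating over $EJK_1$, arrange that $J+K_1+a'+K_2$ is Morley. Each finite piece of $\bar b+J$ is conjugate over $EK$ to a piece of $J$. So by compactness we can choose $a'$ with $\bar b+J+K_1+a'+K_2$ Morley.

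By maximality of $N$, the sequence $J+K_1+a'+a$ is not Morley. Hence there are increasing tuples $u$ from $J+K_1+a'$ and $v$ from $K_2$, and a formula $\psi$ over $A$, with $\psi(u,a)\wedge\neg\psi(v,a)$. The extension $\bar b+u+v$ is admissible, as witnessed by a tail of $K_2$.

This step cannot be repeated $\nu^+$ times, since the same $\psi$ and $a$ would occur infinitely often and contradict NIP. So some admissible $\bar b$ is not bad. Let $\gamma$ be its length, and take $J,K$ of type $\omega$ with $\bar b+J+K$ and $J+K+\bar a$ Morley. To get $(*)$, replace $K$ by a continuation over everything. Finally, all Morley sequences of the order type of $\bar b+J+K$ are conjugate over $A$. $\square$

**2.2 Conclusion.** Let $p$ be finitary and $A$-invariant, let $|A|<\kappa$, and let $M\supseteq A$ be $\kappa$-saturated. Let $\gamma$ be given by 2.1 for $\nu=|A|+|T|$ and the one-point order.

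1) Suppose $A\subseteq E\subseteq M$ and $|E|<\operatorname{ocf}_A(p,M)$. If $M$ contains a Morley sequence over $A$ of length $\gamma+\omega$ which is indiscernible over $E$, then $p|E$ is realized in $M$.

2) If $M$ contains a Morley sequence over $A$ whose length is a cardinal $\theta\ge\kappa$, then
$$\operatorname{dcf}(p,M)\ge\min\{\theta,\operatorname{ocf}_A(p,M)\}.$$

*Proof.* 1) Call the sequence $\bar b+J$. Take $K_0\subseteq M$ almost generic over $E\bar bJ$, and then $K\subseteq M$ Morley over $A\bar bJK_0$. By 1.5(1), $K$ is almost generic over $E\bar bJ$. By saturation, the element given by 2.1 can be found in $M$.

2) For $|E|$ below the minimum, apply 1.2(1) to the first $(|E|+\nu)^+$ terms, and then use (1). $\square$

## §3 Separating types

We now turn a difference of cofinalities inside one model into a statement about invariant types.

**3.1 Definition.** An invariant type $s$ *separates $p$ from a family $X$* if $s$ commutes with every member of $X$ but not with $p$. If there is such an $s$, we say $p$ is *separated from* $X$.

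**3.2 Claim.** Let $p$ and the members of $X$ be finitary and $A$-invariant, and let $P$ be their product in some order. The following are equivalent.

(a) $p$ is separated from $X$.

(b) There are a $P$-Morley sequence $\bar w=(w_n)_{n<\omega}$ over $A$ and a finite $c$ such that:

- for each $q\in X$ and each $n$, the $q$-coordinates of $\bar w$ are almost generic over $cw_{\le n}$;
- the $p$-coordinates of $\bar w$ are not almost generic over $c$.

(c) For every set $X'$ of invariant types commuting with $p$ and with all members of $X$, some finitary type with a base of size $\le|A|+|T|$ separates $p$ from $X\cup X'$.

*Proof.* Trivially (c) implies (a).

Assume (a). Let $\varphi(x,z,e)$ witness that $s$ does not commute with $p$, and let $A'\supseteq Ae$ be a base of $s$. Take $\bar w$ Morley over $A'$, and $d\models s|A'\bar w$. Let $c$ consist of $e$ and the coordinates of $d$ occurring in $\varphi$. Commutation gives the first clause of (b), and $\varphi$ gives the second.

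Now assume (b), and let $A^*\supseteq A$ be a base for all members of $X'$.

*Step 1: high tuples.* Let $W=(w^*_t)_{t\in\mathbb Q}$ be a continuation of $\bar w$ over $Ac$. It is $P$-Morley over $A$ and indiscernible over $Ac$, and its $p$-coordinates are not Morley over $Ac$.

For $q\in X$, the $q$-coordinate of $w_t^*$ realizes $q|Ac\bar w$, by (b). The earlier terms of $W$ realize a power of $\operatorname{Av}(\bar w)$ over it, and this type commutes with $q$ by 1.3(2). Therefore
$$\text{the $q$-coordinate of }w_t^*\text{ realizes }q|AcW_{<t}. \tag{1}$$

Call $c'$ *high over* $D\supseteq A$ if $c'W'\equiv_AcW$ for some $W'$ which is $P$-Morley over $D$. This is a closed condition on $\operatorname{tp}(c'/D)$. It has finite character in $D$ and is invariant under automorphisms over $A$. A high type over $D$ has a high extension to every larger set. We claim:

$(\dagger)$ If $q\in X\cup X'$, $D\supseteq A^*$, $c'$ is high over $D$, and $b\models q|Dc'$, then $c'$ is high over $Db$.

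It suffices to prove this for one such $b$. Let $W'$ witness highness. For $q\in X'$, take $b\models q|Dc'W'$ and use commutation.

For $q\in X$, let $(b_n)_{n<\omega}$ be $q$-Morley over $Dc'W'$. Compare $W'$ with $W_{<0}$. By (1), there are $w_n'$ with $q$-coordinates $b_n$ such that $W'+(w_n')$ is indiscernible over $Ac'$. By 1.5(1), $(w'_n)$ is almost generic over $D$. Let $W''$ be a $\mathbb Q$-indexed continuation of $(w'_n)$ over $Dc'$. Then $W''$ is Morley over $D$, and $c'W''\equiv_AcW$. The $q$-coordinate $b$ of its term with index $0$ realizes $q|Dc'$. So $W''_{>0}$ proves $(\dagger)$.

*Step 2: forcing invariance.* Work in an extension of $\mathfrak C$. We choose:

- increasing models $D_\alpha\prec\mathfrak C$ containing $A$, of size $\le|A|+|T|$;
- sequences $L_\beta\subseteq D_{\beta+1}$ of type $\omega$, indiscernible over $A^*D_\beta$;
- continuations $F_\beta=(f_\beta,f'_\beta)$ of $L_\beta$ over $\mathfrak CF_{<\beta}$, and formulas $\varphi_\beta$.

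Call $c'$ *pinned at $\alpha$* if it is high over $\mathfrak CF_{<\alpha}$ and $\varphi_\beta(c',f_\beta)\leftrightarrow\neg\varphi_\beta(c',f'_\beta)$ for all $\beta<\alpha$. We maintain the existence of a pinned tuple. At limit stages this follows by compactness.

Suppose $c'$ is pinned at $\alpha$ and some formula $\varphi_\alpha(c',z)$ distinguishes $m,m'\in\mathfrak C$ with $m\equiv_{D_\alpha}m'$. As $D_\alpha$ is a model, there is $m''\in\mathfrak C$ such that each of $(m,m'')$ and $(m',m'')$ begins an infinite $D_\alpha$-indiscernible sequence. So we may assume that $(m,m')$ does. Choose $L_\alpha$ with the same EM-type over $D_\alpha$, indiscernible over $A^*D_\alpha$, and choose $F_\alpha$.

By 1.3(2), $F_{<\alpha}$ still realizes its $D_\alpha$-invariant type over $\mathfrak CF_\alpha$. Hence $F_\alpha\equiv_{D_\alpha F_{<\alpha}}mm'$. Conjugate $c'$ accordingly, and extend its type over $D_\alpha F_{\le\alpha}$ to a high type over $\mathfrak CF_{\le\alpha}$. This gives a tuple pinned at $\alpha+1$.

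By 1.3(3) the process stops at some $\alpha<|T|^+$. Put $D=D_\alpha$ and $F=F_{<\alpha}$. Every pinned tuple now has a $D$-invariant type over $\mathfrak C$.

*Step 3: forcing commutation.* Let $E_0\subseteq\mathfrak C$ be a small set containing $A^*D$ and realizing all finitary types over it. List $X\cup X'$ as $(q_i)$. In $\mathfrak C$, choose $b_i\models q_i|E_i$, put $E_{i+1}=E_ib_i$, and take unions at limits. By 1.3(2), $b_i\models q_i|E_iF$.

Start with the type over $E_0F$ of a pinned tuple. Using $(\dagger)$, extend it successively to high types over $E_iF$, and finally over $\mathfrak CF$, so that a realization $c'$ satisfies $b_i\models q_i|E_ic'$ for all $i$. Then $c'$ is pinned, so $s=\operatorname{tp}(c'/\mathfrak C)$ is $D$-invariant. The two products of $s$ and $q_i$ agree over $E_0$. They are $A^*D$-invariant, so they are equal.

Suppose $s$ commuted with $p$. A $p$-Morley sequence $J\subseteq\mathfrak C$ over $D$, of type $\omega$, would then be Morley over $Dc'$. Let $W'$ witness that $c'$ is high over $\mathfrak C$. Its $p$-coordinates are Morley over $AJ$ and indiscernible over $Ac'$. By 1.5(1) they would be Morley over $Ac'$, contrary to $c'W'\equiv_AcW$. $\square$

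**3.3 Conclusion.** Let $p,X,A$ be as in 3.2, with $|X|<\kappa$, and let $M$ be $\kappa$-saturated over $A$. If $\operatorname{ocf}_A(p,M)=\theta<\infty$ and $\operatorname{ocf}_A(q,M)>\theta$ for all $q\in X$, then $p$ is separated from $X$.

*Proof.* Let $B$ witness $\operatorname{ocf}_A(p,M)=\theta$. Choose $w_n$ and $J_{q,n}$ $(q\in X)$ in $M$ by induction on $n$. Let $w_n$ realize $P$ over $A$ and all previous choices, and let $J_{q,n}$ be a $q$-Morley sequence almost generic over $Bw_{\le n}$.

By 1.5(1), the $q$-coordinates of $\bar w$ are almost generic over each $Bw_{\le n}$. The $p$-coordinates lie in $M$, so they fail to be almost generic over some finite $c\subseteq B$. This is 3.2(b). $\square$

## §4 Extensions which preserve scales

We prove one extension claim which controls both the cofinalities and the stable part. In this section $A\subseteq Y$.

**4.1 Definition.**

1) Let $s$ be finitary and $A$-invariant. A *scale for $s$ in $Y$* is a family $(J_i+J_i')_{i<\theta}$, with $\theta\ge\kappa$ regular, of $s$-Morley sequences over $A$ of type $\omega+\omega$ in $Y$. We require that, for each finite $y\subseteq Y$, the sequence $J_i$ is almost generic over $y$ for all large $i$.

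2) Let $p$ be $A$-invariant. A set $Z\supseteq Y$ is *$p$-flat over $Y$* if
$$p^{(\omega)}|YK\ \vdash\ p^{(\omega)}|ZK$$
for some, equivalently every, $\mathbb Q$-indexed $p$-Morley sequence $K$ over $Z$.

3) A *requirement over $Y$* consists of:

- a set $D$ with $A\subseteq D\subseteq Y$ and $|D\setminus A|<\kappa$;
- a set $r(x)$ of formulas over $D$, in countably many variables $x$;
- pairs $(v_\alpha,\Sigma_\alpha)$ for $\alpha<\delta<\kappa$, where $v_\alpha$ is a finitary $D$-invariant type and $\Sigma_\alpha$ is a set of formulas $\varphi(x,z_1,\dots,z_n)$ over $D$.

A tuple $c\models r$ *obeys* it if there are *witnesses* $\bar H=(H_\alpha)_{\alpha<\delta}$ such that each $H_\alpha$ has type $\omega$, is $v_\alpha$-Morley over $YH_{<\alpha}$, and satisfies $\varphi(c,\bar h)$ for all $\varphi\in\Sigma_\alpha$ and all increasing $\bar h$ from $H_\alpha$. The requirement is *consistent* if some tuple obeys it.

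4) To *add a cut of type $v$* is to enlarge $D$ by countably many elements of $Y$ and append two pairs $(v,\{\varphi\}),(v,\{\neg\varphi\})$, keeping consistency.

Flatness is transitive. Flatness over $Y$, and being a scale, pass to unions of chains.

All possible sequences of witnesses are conjugate over $Y$, so we may fix one. Compactness then shows that the types over $Y$ of obeying tuples form a closed set, and that consistency passes to unions of chains. By 1.3(3), applied to powers of the types $v$, one cannot add $|T|^+$ successive cuts.

**4.2 Claim.** Let $\mathcal S$ be a set of finitary $A$-invariant types, each with a given scale in $Y$. Consider a consistent requirement over $Y$ whose types $v_\alpha$ commute with all members of $\mathcal S$. Some $c$ obeys it and satisfies:

(a) the given scales are scales in $Yc$;

(b) if $|A|<\kappa$, then $Yc$ is $p$-flat over $Y$ for every finitary $A$-invariant $p$ having a Morley sequence over $A$ of length $\kappa$ in $Y$.

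*Proof.* We strengthen the requirement in two steps, and then check (b).

*Step 1: preserving the scales.* Add cuts whose types commute with all of $\mathcal S$ for as long as possible. Let $c$ obey the result, with witnesses $\bar H$. Fix $s\in\mathcal S$, its scale, and a finite $y\subseteq Y$.

First, $J_j$ is almost generic over $Dy\bar H$ for all large $j$. To see this, choose $i$ with $J_i$ almost generic over $Dy$. Choose a continuation $N$ of $J_i$ over $Y$, of type $\omega$, such that $\bar H$ still realizes its invariant type over $YN$. Then $N$ is $s$-Morley over $Dy$, and hence over $Dy\bar H$ by commutation. The sequence $J_i'$ is Morley over $AN$, and $J_j$ is almost generic over $J_i'$ for large $j$. Now apply 1.5(1) twice.

Suppose such a $J_j$ is not almost generic over $cy$. Let $J^*$ be a continuation of $J_j$ over everything, and then let $J^{**}$ be $s$-Morley over everything, both infinite. The sequence $J^*+J^{**}$ is $s$-Morley over $Dy\bar H$. Some formula $\varphi(c,y,\bar z)$ over $Acy$ is true on $J^*$ and false on $J^{**}$.

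Put $v=\operatorname{Av}(J_j)$. The reverse of any $v$-Morley sequence over $Y\bar H$ is also $s$-Morley over $Dy\bar H$. So by compactness we can add $yJ_j$ to $D$ and add a cut of type $v$, using $\neg\varphi$ with the variables $\bar z$ reversed. But $v$ commutes with all of $\mathcal S$ by 1.3(2), a contradiction.

Thus every obeying tuple satisfies (a). This remains true when the requirement is strengthened.

*Step 2: isolating a type.* Now add arbitrary cuts for as long as possible. We claim that, for each $\varphi(x,z)$, the obeying tuples realize only countably many $\varphi$-types over each countable subset of $Y$.

Suppose not. By 1.2(3), after possibly negating $\varphi$, there are $y_j\in Y$ and obeying $c_i$ such that $\varphi(c_i,y_j)\Leftrightarrow j<i$ whenever $i\ne j$. We may assume that the $c_i$ have common witnesses $\bar H$. Let $v$ be the limit of the types $\operatorname{tp}(y_j/\mathfrak C)$ along a nonprincipal ultrafilter.

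A formula over $Y\bar H$ true of a finite $v$-Morley sequence over $Y\bar H$ is true of some $(y_{j_1},\dots,y_{j_n})$ with $j_k>j_{k+1}+1$ for all $k$. The $c_i$ therefore show, by compactness, that the cut $(v,\{\neg\varphi\}),(v,\{\varphi\})$ can be added. This proves the claim.

It follows that every nonempty closed set of $\varphi$-types over $Y$ of obeying tuples has an isolated point. Otherwise a binary tree of instances of $\varphi$ would contradict the claim. Go through the $|T|$ formulas, each time adding finitely many instances to $r$ so as to isolate such a point. We obtain a consistent requirement such that
$$\text{all obeying tuples have the same type over }Y. \tag{2}$$
Let $c$ obey it, with witnesses $\bar H$.

*Step 3: flatness.* Let $p$ be as in (b), and suppose flatness fails. A witnessing formula uses finitely many terms of the sequence $K$ in 4.1(2). Prepend these terms to the offending tuple, and keep only an earlier part of $K$. We obtain $K^0$ of type $\omega$, Morley over $Yc$, and a finite $y\subseteq Y$, together with
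$$k\models p^{(n)}|YK^0,\qquad k\not\models p^{(n)}|Acy.$$

By 1.2(1), $Y$ contains a $p$-Morley sequence $J^-+J^+$ over $A$, of type $\omega+\omega$, which is indiscernible over $Dcy$. Let $\gamma$ be given by 2.1 for the $n$-point order. Choose a continuation $\bar b+J$ of $J^-$ over $Y$, of type $\gamma+\omega$, such that $K^0$ is Morley over $Y\bar bJ$. Let $K^1$ be Morley over $Y\bar bJK^0$, of type $\omega$.

Apply 2.1 to $\bar b+J+K^1$. By $(*)$ with $E=YK^0$, the resulting tuple realizes $p^{(n)}|YK^0$. After an automorphism over $YK^0$ we may assume it is $k$. Put
$$W=J^-+\bar b+J+J^+.$$
This sequence is indiscernible over $Dy$.

However, $W$ is not indiscernible over $Acy$. If it were, $K^0$ would be almost generic over $cyW$ by 1.5(2), and so would $K^1$ by 1.5(1). Then $(*)$ would give $k\models p^{(n)}|Acy$.

Next we change the witnesses. By induction on $\alpha$, let $H^*_\alpha$ be a continuation of $H_\alpha$ over everything, of type $\omega$. Each $\operatorname{Av}(H_\beta)$ commutes with $v_\alpha$ by 1.3(2). Hence $H_\alpha$, and with it $H^*_\alpha$, is $v_\alpha$-Morley over $YH^*_{<\alpha}$. So $\bar H^*$ is again a sequence of witnesses for $c$.

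By induction on $\alpha$, $W$ is indiscernible over $DyH^*_{<\alpha}$. Indeed, if this holds at $\alpha$, then 1.5(2) for $v_\alpha$ shows that $H_\alpha$ is almost generic over $DyH^*_{<\alpha}W$. Thus $H^*_\alpha$ is Morley over this set, which gives the statement at $\alpha+1$.

Take a finite piece of $W$ witnessing that $W$ is not indiscernible over $Acy$. Move it into $J^-$ by an automorphism over $Dy\bar H^*$. The image $c'$ of $c$ obeys the requirement, with witnesses $\bar H^*$, and $J^-$ is not indiscernible over $Ac'y$. Since $J^-$ is indiscernible over $Acy$, this contradicts (2). $\square$

## §5 Prescribing dual cofinalities

Separation accounts for the order part of a type. The following definition accounts for its stable part. It says that, once enough realizations of $X$ are in the base, generic realizations of $p$ cannot detect a further long Morley sequence of $p$.

**5.1 Definition.** Let $p$ and the members of a well-ordered family $X$ be finitary and $A$-invariant. Let $Q$ be the product of $X$ in that order, the trivial type if $X$ is empty. We say *$X$ absorbs $p$ over $A$* if there are:

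- a set $C\supseteq A$ containing a $Q$-Morley sequence $I$ over $A$ of type $\omega$;
- a continuation $V$ of $I$ over $C$;
- a $p$-Morley sequence $U$ over $A$ of length $(|A|+|T|)^+$, indiscernible over $C$;

such that
$$p^{(\omega)}|CV\ \vdash\ p^{(\omega)}|CU.$$

**5.2 Claim.** Suppose $|A|+|X|<\kappa\le\theta$, the model $M\supseteq A$ is $\kappa$-saturated, and $X$ absorbs $p$ over $A$. If $\operatorname{ocf}_A(p,M)>\theta$ and $\operatorname{dcf}(q,M)>\theta$ for all $q\in X$, then $\operatorname{dcf}(p,M)>\theta$.

*Proof.* Put $\nu=|A|+|T|+|X|$. Cut $U$ down to the length $\gamma+\omega$ of 2.2(1). Each formula on the right of the implication in 5.1 follows from finitely many on the left. By closing off, we may therefore shrink $C,V$ to size $\le\nu$. Conjugating over $A$, assume $C\subseteq M$.

The type $\widehat Q=\operatorname{Av}(I)$ is $AI$-invariant and commutes with $p$ and $Q$. In $M$, choose $K$ which is $\widehat Q$-Morley over $C$, and then $J_0$ which is $p$-Morley over $CK$, both of type $\omega$. Let $S\subseteq M$ be any $p$-Morley sequence over $CJ_0$ with $|S|\le\theta$, and put $E=CJ_0S$. We show that $p|E$ is realized in $M$.

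Let $\widehat\gamma$ be given by 2.1 for $\widehat Q$, the base $AI$, and the reverse of the order type of $V$. By the hypothesis on $X$, the model $M$ contains $Q$-Morley sequences over $EK$ of every length $<\nu^+$. By 2.1 for $Q$ and saturation, it contains them of every order type of size $\le\nu$. Choose one, $W$, whose reverse $W^{\rm rev}$ has type $\widehat\gamma+\omega$.

Since $I+W$ is $Q$-Morley over $A$, the sequence $W^{\rm rev}$ is $\widehat Q$-Morley over $AI$. It is indiscernible over $E$. By commutation, $W^{\rm rev}+K$ is also $\widehat Q$-Morley over $AI$.

Moreover, $K$ is almost generic over $EW$. Choose an infinite $J_1$ which is $p$-Morley over $EK$, with $W$ still Morley over $EKJ_1$. Then $J_0+S+J_1$ is indiscernible over $CW$. By commutation, $K$ is Morley over $CWJ_0J_1$. So 1.5(2) applies.

Claim 2.1 and saturation now give a continuation $V'\subseteq M$ of $I$ over $E$, of the order type of $V$. In particular $V'\equiv_CV$. Choose $U'\subseteq M$ with $U'V'\equiv_CUV$. By commutation, $J_0+S$ is $p$-Morley over $CV'$, and hence over $CU'$. Therefore $U'$ is indiscernible over $E$, and 2.2(1) shows that $p|E$ is realized in $M$.

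By induction, $M$ contains a $p$-Morley sequence of length $\theta^+$. Apply 2.2(2). $\square$

**5.3 Theorem.** Let $T$ have NIP and let $\kappa>|T|$. Let $p_\zeta$ $(\zeta<\zeta^*)$ be finitary invariant types, each with a base $A_\zeta\subseteq A$ of size $<\kappa$. Let $\theta_\zeta\ge\kappa$ be cardinals, and put
$$X_\zeta=\langle p_\varepsilon:\theta_\varepsilon>\theta_\zeta\rangle.$$
Consider the conditions:

$(\alpha)_\zeta$ $\ \theta_\zeta$ is regular, and some invariant type commutes with every member of $X_\zeta$ but not with $p_\zeta$;

$(\beta)_\zeta$ $\ X_\zeta$ does not absorb $p_\zeta$ over $A$;

$(\boxtimes)$ some $\kappa$-saturated $M\supseteq A$ has $\operatorname{dcf}(p_\zeta,M)=\theta_\zeta$ for all $\zeta<\zeta^*$.

Then:

1) If $(\alpha)_\zeta$ holds for all $\zeta$, then $(\boxtimes)$ holds, whatever the sizes of $A$ and $\zeta^*$.

2) If $|A|+|\zeta^*|<\kappa$, then $(\boxtimes)$ holds **if and only if**, for every $\zeta$, at least one of $(\alpha)_\zeta$ and $(\beta)_\zeta$ holds.

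*Proof.* *Necessity in (2).* Let $M$ witness $(\boxtimes)$, and suppose $(\beta)_\zeta$ fails. By 5.2 and 1.6, $\operatorname{ocf}_A(p_\zeta,M)=\theta_\zeta$, and this cardinal is regular. For $q\in X_\zeta$ we have $\operatorname{ocf}_A(q,M)\ge\operatorname{dcf}(q,M)>\theta_\zeta$. So 3.3 gives $(\alpha)_\zeta$.

We prove (1) and sufficiency in (2) together. Let $\nu=|A|+|T|+|\zeta^*|$, and let $\Lambda$ be regular and above all the $\theta_\zeta$.

*Stage A: a commuting family.* We choose an indexed family $\mathcal S$ of pairwise commuting finitary types, with bases of size $\le\nu$, and regular cardinals $\theta(s)$ for $s\in\mathcal S$.

Go through the $\zeta$ satisfying $(\alpha)_\zeta$ in nondecreasing order of $\theta_\zeta$. The types chosen earlier commute with all of $X_\zeta$. If one of them does not commute with $p_\zeta$, do nothing. Otherwise use 3.2(c) to choose $s$ separating $p_\zeta$ from $X_\zeta$ together with the earlier choices, and put $\theta(s)=\theta_\zeta$.

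Afterwards, for as long as possible, add finitary types with bases of size $\le\nu$ which commute with all earlier choices but not with all the $p_\zeta$. Give them the value $\Lambda$. By 1.3(4) this stops, with $|\mathcal S|\le\nu$. We have:

(i) If $s\in\mathcal S$ does not commute with $p_\zeta$, then $\theta(s)\ge\theta_\zeta$.

(ii) If $(\alpha)_\zeta$ holds, some $s\in\mathcal S$ with $\theta(s)=\theta_\zeta$ does not commute with $p_\zeta$.

(iii) A finitary type with a base of size $\le\nu$ which commutes with all of $\mathcal S$ commutes with every $p_\zeta$.

Let $A^*\supseteq A$ have size $\le\nu$. Let it contain bases for $\mathcal S$ and the parameters of formulas witnessing (ii).

*Stage B: the model.* Let $(w_i)_{i<\Lambda}$ be Morley over $A^*$ in the product of all the $p_\zeta$, taken in the order of their indices. Let $Y_0$ consist of $A^*$ and, for each $\zeta$, the $p_\zeta$-coordinates of the $w_i$ with $i<\theta_\zeta$. We extend $Y_0$ by repeated use of 4.2 with base $A^*$, taking unions at limits.

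Treat the members $s$ of $\mathcal S$ one at a time, preserving the scales already built. For each $i<\theta(s)$, use the following requirement over the current set $Y$. Take $D=A^*$ and $v_0=s$. Let $r$ and $\Sigma_0$ say that $x$ has type $\omega+\omega$ and that $H_0+x$ is $s$-Morley over $A^*$.

This requirement is consistent, and $s$ commutes with the types treated earlier. An obeying tuple $J_i+J_i'$ has $J_i$ almost generic over $Y$, by 1.5(1). So after $\theta(s)$ steps we have a scale for $s$.

Finally, use requirements with $\delta=0$ to realize all finitary types over sets $A^*D$ with $|D|<\kappa$, closing off in $\kappa^+$ rounds. We obtain $M$ which is $\kappa$-saturated over $A^*$ and carries a scale of length $\theta(s)$ for each $s\in\mathcal S$. In case (2) we have $|A^*|<\kappa$, so $M$ is also $p_\zeta$-flat over $Y_0$ for every $\zeta$.

*Stage C: the lower bound.* The scales give $\operatorname{ocf}_{A^*}(s,M)\ge\theta(s)$. Suppose $\operatorname{ocf}_{A^*}(p_\zeta,M)<\theta_\zeta$. Let $\mathcal S_0$ consist of the members of $\mathcal S$ which do not commute with $p_\zeta$. By 1.3(4), $|\mathcal S_0|\le|T|$. By (i) and 3.3, $p_\zeta$ is separated from $\mathcal S_0$. Now 3.2(c), with $X'=\mathcal S\setminus\mathcal S_0$, contradicts (iii).

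Hence $\operatorname{ocf}_{A_\zeta}(p_\zeta,M)\ge\operatorname{ocf}_{A^*}(p_\zeta,M)\ge\theta_\zeta$. Since $Y_0$ contains a $p_\zeta$-Morley sequence of length $\theta_\zeta$, Conclusion 2.2(2) gives $\operatorname{dcf}(p_\zeta,M)\ge\theta_\zeta$.

For the upper bound, write $p=p_\zeta$ and $\theta=\theta_\zeta$, and suppose that $\operatorname{dcf}(p,M)>\theta$.

*Stage D: the case $(\alpha)_\zeta$.* Take $s$ as in (ii), with scale $(J_i+J_i')_{i<\theta}$. Choose $\varphi(x,z,e)$, with $e\in A^*$, which holds when $z\models s$ is realized before $x\models p$ and fails in the opposite order.

Let $J\subseteq M$ be $p$-Morley over $A^*$, of type $\omega$. By our supposition there is $K\subseteq M$ of type $\omega$ which is $p$-Morley over $A_\zeta eJ\cup\bigcup_iJ_i$. Then $\varphi(k,b,e)$ holds for all $k\in K$ and $b\in\bigcup_iJ_i$. The scale property gives $\varphi(k,z,e)\in s$ for every $k\in K$.

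Take an infinite $p$-Morley sequence $J'$ over $A^*JK$, and then $b\models s|A^*JKJ'$. The sequence $J+K+J'$ is indiscernible, and $J+J'$ is indiscernible over $be$. But $\varphi(x,b,e)$ fails on $J+J'$ and holds on all of $K$. This contradicts 1.2(2).

*Stage E: the case $(\beta)_\zeta$, in (2).* Let $N$ consist of $A^*$ and the coordinates of the $w_i$, $i<\theta$, which were put in $Y_0$. Then $|N|\le\theta$. Let $w_i'$ be the $X_\zeta$-part of $w_i$, and put
$$I=(w_i')_{\theta\le i<\theta+\omega},\qquad V=(w_i')_{\theta+\omega\le i<\Lambda}.$$
We have $NI\subseteq Y_0\subseteq NIV$.

By our supposition, $M$ contains a $p$-Morley sequence $U$ over $NI$ of length $(|A|+|T|)^+$. Let $K$ be $\mathbb Q$-indexed and $p$-Morley over $MV$, and put $C=NIK$. Then $U$ is indiscernible over $C$. Also $I+V$ is indiscernible over $NK$, so $V$ is a continuation of $I$ over $C$. Flatness gives
$$p^{(\omega)}|CV\ \vdash\ p^{(\omega)}|Y_0K\ \vdash\ p^{(\omega)}|MK\ \vdash\ p^{(\omega)}|CU.$$
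So $X_\zeta$ absorbs $p$ over $A$, contradicting $(\beta)_\zeta$. $\square$

**5.4 Conclusion.** Let $\bar{\mathbf a}^\zeta\subseteq A$ be endless indiscernible sequences, each of size $<\kappa$, and let $\theta_\zeta\ge\kappa$ be regular. Suppose that for each $\zeta$ some endless indiscernible sequence is perpendicular to every $\bar{\mathbf a}^\varepsilon$ with $\theta_\varepsilon>\theta_\zeta$, but not to $\bar{\mathbf a}^\zeta$. Then in some $\kappa$-saturated $M\supseteq A$ each $\bar{\mathbf a}^\zeta$ has dual cofinality $\theta_\zeta$.

*Proof.* Use 5.3(1) and 1.3(5). $\square$

For pairwise perpendicular nonstable sequences, $\bar{\mathbf a}^\zeta$ is its own witness. This is the case treated in [Sh715].

**5.5 Conclusion.** If $T$ is distal and $|A|+|\zeta^*|<\kappa$, then $(\boxtimes)$ holds iff $(\alpha)_\zeta$ holds for every $\zeta$.

*Proof.* We show that every $X$ absorbs every $p$. Choose $I$ as in 5.1. Take $U+K$ which is $p$-Morley over $AI$, with $U$ of the required length and $K$ of type $\mathbb Q$. Put $C=AIK$, and let $V$ be any continuation of $I$ over $C$.

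Let $k$ be a finite Morley sequence over $C$, and let $K'$ be $\mathbb Q$-indexed and Morley over everything. For each $t$, the sequence $K_{>t}+K'$ is indiscernible over $AIUK_{\le t}$, and $K_{>t}+k+K'$ is indiscernible. By the external characterization of distality [Si13, Lemma 2.7], the latter is then indiscernible over $AIUK_{\le t}$ too. Hence $k$ is Morley over $CU$. $\square$

The next statement was proved for singular $\kappa$ with $2^\kappa=\kappa^+$ in [KSS, Theorem 4.10]. That theorem also shows that it fails for distal theories at such $\kappa$.

**5.6 Conclusion.** If $T$ has NIP and is not distal, then for every $\kappa>|T|$ it has a $\kappa$-saturated model which is not $\kappa^+$-saturated.

*Proof.* Non-distality gives a dense indiscernible sequence $I_1+I_2+I_3$ of finite tuples, with two Dedekind cuts, and tuples $u_0,k$ filling these cuts separately but not jointly. Fix a formula witnessing the joint failure.

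Let $A$ consist of the parameters of this formula in $I_1$, together with a countable subsequence $I_3'$ of $I_3$ which has no first term and contains its parameters in $I_3$. Let $p$ be the average of the reverse of $I_3'$. Let $u$ be $u_0$ followed by the parameters in $I_2$. Stretching tails of $I_1$ and $I_2$ by compactness, we get $S$ of length $\kappa$ and $K$ of type $\mathbb Q$ such that
$$S+u+K\ \text{ and }\ S+K+k\ \text{ are $p$-Morley over }A,\qquad k\not\models p|Au.$$

By repeated use of 4.2 with $\mathcal S=\emptyset$, there is a $\kappa$-saturated $M$ which is $p$-flat over $AS$. Suppose $M$ is $\kappa^+$-saturated. Conjugating over $AS$, we may assume that $u\in M$ and that $K$ is Morley over $M$. Since $k\models p|ASK$, flatness gives $k\models p|M$, a contradiction. $\square$

## §6 Concluding remarks

**6.1 Remark.** In 5.3(2), only the relative order of the $\theta_\zeta$ and their regularity matter. Thus, for a given $T$, family and $\kappa$ as there, NIP imposes no further arithmetical relations between dual cofinalities.

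**6.2 Remark.** The theorem of [Sh715] also assigns a common value to the nonstable sequences of $M$ which are perpendicular to all the given ones. For sequences of size $<\kappa$ and any regular $\theta_*\ge\kappa$, this can be added to the pairwise perpendicular case of 5.4.

Take $\mathcal S$ to be the given averages, and finish Stage B with a chain of length $\theta_*$. At each step, realize over the current set every finitary type which commutes with all of $\mathcal S$ and has a base of size $<\kappa$ in that set. Then saturate again using 4.2. The second paragraph of Step 1 in 4.2 shows that these realizations preserve the scales.

Each such type has dual cofinality at least $\theta_*$. If it does not commute with itself, no element of the final model realizes it over its base, a witnessing parameter and a tail of its chosen realizations. So its dual cofinality is exactly $\theta_*$.

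**6.3 Discussion.** The equivalence in 5.3(2) is proved only when $|A|+|\zeta^*|<\kappa$. Some bound on $A$ is needed for sufficiency: in the theory of an infinite set, the dual cofinality of the non-realized type is $|M|\ge|A|$. We do not know whether 5.5 holds without a bound on $|A|+|\zeta^*|$. We also do not know whether $(\beta)_\zeta$ can be expressed, like $(\alpha)_\zeta$, by a single invariant type, for example one which commutes with $p_\zeta$ and is orthogonal to $X_\zeta$ but not to $p_\zeta$.

## References

[BKS] M. Bays, I. Kaplan, P. Simon, *Density of compressible types and some consequences*, arXiv:2107.05197.

[KSS] I. Kaplan, S. Shelah, P. Simon, *Exact saturation in simple and NIP theories*, J. Math. Log. 17 (2017); arXiv:1510.02741.

[Sh715] S. Shelah, *Classification theory for theories with NIP – a modest beginning*, arXiv:math/0009056; published as *Classification theory for elementary classes with the dependence property – a modest beginning*, Sci. Math. Jpn. 59 (2004), 265–316.

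[Sh783] S. Shelah, *Dependent first order theories, continued*, Israel J. Math. 173 (2009), 1–60.

[Sh900] S. Shelah, *Dependent theories and the generic pair conjecture*, arXiv:math/0702292.

[Si13] P. Simon, *Distal and non-distal NIP theories*, Ann. Pure Appl. Logic 164 (2013); arXiv:1103.2239.

[Si15] P. Simon, *A Guide to NIP Theories*, Lecture Notes in Logic 44, Cambridge University Press, 2015.

[Si22] P. Simon, *Linear orders in NIP structures*, arXiv:1807.07949.

[TZ] K. Tent, M. Ziegler, *A Course in Model Theory*, Lecture Notes in Logic 40, Cambridge University Press, 2012.
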